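\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assumption}{Assumption [AP]}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Optimal growth in the non-local Ambrosetti-Prodi problem]{Optimal growth conditions in the Ambrosetti-Prodi problem for non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ambrosetti-Prodi type results with super-linear nonlinearities for a large class of symmetric L\'evy generators on arbitrary bounded open sets. For stable operators of order $2s$ in $C^{1,1}$ domains, growth below the power $\frac{d+s}{d-s}$ along a single sequence of levels is sufficient. An Ambrosetti-Rabinowitz condition raises this exponent to $\frac{d+2s}{d-2s}$. Both exponents are optimal. In particular, we construct a super-linear, subcritical nonlinearity for which the second solution does not exist.
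\end{abstract}

\maketitle

\section{Introduction and statement of results}

The purpose of this paper is to determine how fast the nonlinearity in a non-local Dirichlet problem may grow before the Ambrosetti-Prodi phenomenon breaks down. In place of blow-up arguments and boundary regularity, we use estimates on the killed semigroup together with a mountain pass argument for truncated problems. This covers rough sets, anisotropic kernels, and nonlinearities with no global upper bound on their growth. We begin with the background and the statements, and give the proofs in Section~2.

Ambrosetti and Prodi \cite{AP72} studied the Dirichlet problem for $\Delta u+f(u)=g$, with a strictly convex $f$ whose derivative crosses only the first eigenvalue. They found that it has zero, one or two solutions, according to the position of $g$ relative to a hypersurface. Berger and Podolak \cite{BP75} described this position by the component of $g$ along the principal eigenfunction. Convexity was removed by Kazdan and Warner \cite{KW75}, Dancer \cite{D78}, and Amann and Hess \cite{AH79}. For super-linear $f$ the second solution can be obtained from a priori bounds, such as those of Brezis and Turner \cite{BT77} below the power $\frac{d+1}{d-1}$. It can also be obtained variationally, as done by de Figueiredo and Solimini \cite{FS84}.

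In the non-local case, Biswas and L\H{o}rinczi \cite[Th.~1.3]{BL} proved the full alternative (at least two, at least one, or no solution) for stable operators in $C^2$ domains, when $f$ grows at most linearly. Their super-linear result needs three further restrictions: the operator is the fractional Laplacian, $d>1+2s$, and $f(x,q)/q^p$ has a positive uniform limit for a subcritical $p$. Biswas \cite{B} extended the case of linear growth to Bernstein functions of the Laplacian in $C^{1,1}$ domains. For the spectral fractional Laplacian, Ambrosio \cite{A} found two solutions for very negative values of the parameter, under a subcritical power bound and the Ambrosetti-Rabinowitz condition. Particular critical nonlinearities are treated in \cite{AI}, and fully nonlinear operators in \cite{DQT}.

Let $D\subset\Rd$, $d\geq1$, be a non-empty bounded open set, and let
$$
Lu(x)=a\Delta u(x)+\int_{\Rd}\big(u(x+y)-u(x)-\nabla u(x)\cdot y\Ind_{\{|y|\le1\}}\big)K(y)\,dy,
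$$
where $a\geq0$, and $K\geq0$ is even with $\int(1\wedge|y|^2)K(y)\,dy<\infty$. We assume that, for some $\kappa>0$ and $s\in(0,1]$,
\begin{equation}\label{L}
K(y)\geq\kappa\ \text{ if }\ 0<|y|\le\operatorname{diam}D,\qquad
a|\xi|^2+\int_{\Rd}(1-\cos\xi\cdot y)K(y)\,dy\geq\kappa|\xi|^{2s}\ \text{ if }\ |\xi|\geq1 .
\end{equation}
This includes the operators of \cite{BL}, those of \cite{B} with a non-zero jump part, and mixed local and non-local operators. We speak of the \emph{stable case} when $a=0$, $s<1$, $D$ is $C^{1,1}$, and $K(y)=k(y/|y|)|y|^{-d-2s}$ with $k$ lying between two positive constants. Put
$$
p_D=\begin{cases}\frac{d+s}{d-s}&\text{in the stable case},\\[1mm] \frac{d+2s}{d}&\text{otherwise},\end{cases}
\qquad\qquad
p_S=\begin{cases}\frac{d+2s}{d-2s}&\text{if }d>2s,\\[1mm] \text{any fixed number in }(1,\infty)&\text{if }d\le2s.\end{cases}
$$
The quadratic form of $-L$ is $\cE(u)=\cE(u,u)$, where
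$$
\cE(u,v)=a\int\nabla u\cdot\nabla v+\frac12\iint(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy .
$$
Let $\cH$ be the closure of $C_c^\infty(D)$ in the norm $(\cE(u)+\norm{u}_2^2)^{1/2}$. For $V\in L^\infty(D)$, the principal eigenvalue $\lambda^*(-L-V)$ is the minimum of $\cE(u)-\int Vu^2$ over $u\in\cH$ with $\norm{u}_2=1$. Let $\lambda_1$ and $\Phi_1>0$ be the principal eigenvalue and eigenfunction for $V=0$, with $\norm{\Phi_1}_\infty=1$. Given $h\in L^\infty(D)$, we consider
\begin{equation}\label{P}\tag{$P_\rho$}
-Lu=f(x,u)+\rho\Phi_1+h(x)\ \text{ in }D,\qquad u=0\ \text{ in }D^c .
\end{equation}
A solution is a function $u\in\cH\cap L^\infty(D)$ that satisfies the equation when tested against $\cH$. Super-solutions are defined in the same class. We write
$$
F(x,q)=\int_0^qf(x,y)\,dy,\qquad Q(x,q)=qf(x,q)-2F(x,q),\qquad \Lambda(M)=\sup_{x\in D,\ 0\le q\le M}f(x,q).
$$

\begin{assumption}
The function $f:D\times\RR\to\RR$ satisfies (1), (2), and one of (3a), (3b), (3c).
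\begin{enumerate}
\item[(1)] $f$ is measurable in $x$ and locally Lipschitz in $q$, uniformly in $x$, and $f(x,0)=0$.
\item[(2)] There are $V_1,V_2\in L^\infty(D)$ and $C_0>0$ such that $\lambda^*(-L-V_1)>0>\lambda^*(-L-V_2)$ and
\begin{align}
f(x,q)&\geq V_1(x)q-C_0\quad\text{for }q\le0,\label{AP1}\\
f(x,q)&\geq V_2(x)q-C_0\quad\text{for }q\geq0.\label{AP2}
\end{align}
\item[(3a)] $\liminf_{M\to\infty}M^{-p_D}\Lambda(M)=0$.
\item[(3b)] $\liminf_{M\to\infty}M^{-p_S}\Lambda(M)=0$, and there are $\theta,C>0$ such that
$$Q(x,q)\geq\theta qf^+(x,q)-C(1+q)\quad\text{for }q\geq0.$$
\item[(3c)] $\lim_{M\to\infty}M^{-p_S}\Lambda(M)=0$, and there are $\theta,C\geq1$ such that
$$Q(x,q_1)\le\theta Q(x,q_2)+C(1+q_2)\quad\text{for }0\le q_1\le q_2.$$
\end{enumerate}
\end{assumption}

Conditions (1) and (2) are those of \cite{BL}, with less regularity in $x$. The inequality in (3b) follows from the Ambrosetti-Rabinowitz condition \cite{AR73}. The inequality in (3c) is a version of a condition of Jeanjean \cite{J99}, and it holds whenever $f$ is convex in $q\geq0$. Our main result is the following.

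\begin{theorem}\label{T1}
Under Assumption [AP] there is a number $\rho^*$ such that \eqref{P} has at least two solutions if $\rho<\rho^*$, at least one if $\rho=\rho^*$, and none if $\rho>\rho^*$.
\end{theorem}

\begin{remark}\label{R1}
In the stable case, a weak solution of $-Lu=g$ satisfies $\norm{u}_{C^s(\Rd)}\le C\norm{g}_\infty$, and it is a classical solution if $g$ is H\"older continuous \cite{RS16,FR24}. Conversely, the viscosity solutions in \cite{BL} are Green potentials of their right-hand sides \cite[Lem.~2.1]{BL}, hence weak solutions. Linear growth implies (3a), and the super-linear hypothesis of \cite{BL} implies (3b). Therefore Theorem~\ref{T1} contains \cite[Th.~1.3]{BL} and removes the three restrictions listed above, as well as the smoothness of $D$.

Moreover, (3a) and (3b) impose no global upper bound on $f$. For example, let $f(q)=m(q)(q^+)^p$ with $1<p<p_S$ and $m$ smooth, positive and non-decreasing. If $m$ is constant on a sequence of sufficiently long intervals, then (3b) holds, however fast $m$ increases between them.
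\end{remark}

Our second result shows that the zero limits in (3a)--(3c) cannot be replaced by finite ones.

\begin{theorem}\label{T2}
Let $L=-(-\Delta)^s$ with $s\in(0,1)$, let $D$ be the unit ball, and let $h=0$.
\begin{enumerate}
\item[(a)] Let $1<p<\frac d{d-s}$. There is a function $f$, H\"older continuous in $x$ locally uniformly in $q$, that satisfies (1) and (2), vanishes for $q\le0$, and obeys
\begin{equation}\label{two}
\eps q^p\le f(x,q)\le\eps q^p+Cq^{\frac{d+s}{d-s}},\qquad q\geq0,
\end{equation}
with some $\eps,C>0$, such that \eqref{P} has exactly one solution for $0\le\rho<1$ and no solution for $\rho\geq1$.
\item[(b)] If $d>2s$ and $f(x,q)=(q^+)^{p_S}$, then \eqref{P} is solvable for some $\rho>0$, but has exactly one solution for $\rho=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) follows at once from a known Pohozaev identity; the new part is (a). There $\rho^*=1$, and both existence statements of Theorem~\ref{T1} fail, although $f$ is uniformly super-linear and subcritical. Hence the inequalities on $Q$ in (3b) and (3c) cannot be omitted. At $\rho=0$ we obtain a super-linear, subcritical problem with $f=o(q)$ at zero and no non-trivial solution. For the Laplacian, the Brezis-Turner exponent is known to be sharp for the boundedness of very weak solutions \cite{S05,DMP}. Part (a) is a statement about the number of bounded solutions. Our example depends on $x$, so it does not address the autonomous problem of \cite{FLN}. We do not claim that $\frac{d+2s}{d}$ is optimal for rough sets.
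\end{remark}

The proof of Theorem~\ref{T1} finds a local minimum and then a mountain pass, as in \cite{FS84}. Truncation along a sequence of levels has been used before, together with blow-up and Liouville theorems; see \cite{H13}. Here two inequalities for the killed semigroup (Lemma~\ref{sup}) keep the solutions below the truncation level. For Theorem~\ref{T2}(a) we build $f$ around an increasing, unbounded curve of solutions, and exclude all other solutions by sweeping.

\section{Proofs}

\subsection{Preliminaries}

Integrals without a specified domain are over $D$. Let $(X_t)_{t\geq0}$ be the L\'evy process generated by $L$, and let $\tau_D$ be its first exit time from $D$. The killed semigroup
$$T_tg(x)=\mathbb E^x\big[g(X_t)\Ind_{\{t<\tau_D\}}\big]$$
is the symmetric semigroup of the Dirichlet form $(\cE,\cH)$; see \cite[Sect.~4.4]{FOT}. By \eqref{L} and Plancherel's theorem, $\cH$ embeds into $H^s(\Rd)$, and so compactly into $L^2(D)$. Consequently $\lambda_1>0$, and $\norm{u}_{p_S+1}^2\le C\cE(u)$ on $\cH$. Also by \eqref{L},
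\begin{equation}\label{cross}
\cE(u,u^+)=\cE(u^+)+\iint u^+(x)u^-(y)K(x-y)\,dx\,dy\geq\cE(u^+)+\kappa\norm{u^+}_1\norm{u^-}_1,\qquad u\in\cH .
\end{equation}
Fourier inversion bounds the density of $X_t$ by $Ct^{-d/2s}$ for $t\le1$. Combining this with $\lambda_1>0$ and interpolating, we get
\begin{equation}\label{ultra}
\norm{T_tg}_{r_2}\le Ce^{-ct}\,t^{-\frac d{2s}(\frac1{r_1}-\frac1{r_2})}\norm{g}_{r_1},\qquad t>0,\quad 1\le r_1\le r_2\le\infty .
\end{equation}
The weak solution of $-Lu=g$ is $u=Gg=\int_0^\infty T_tg\,dt$. By \eqref{ultra}, $G$ maps $L^{r_1}$ into $L^{r_2}$ when $\frac1{r_1}-\frac1{r_2}<\frac{2s}d$. Iterating finitely many times, we see that $u\in\cH$ is bounded whenever $|Lu|\le C(1+|u|)$.

The function $\omega(x)=G1(x)=\mathbb E^x[\tau_D]$ is bounded and positive in $D$, and by symmetry
\begin{equation}\label{mass}
\int Gg=\int g\,\omega .
\end{equation}
The compact embedding gives, for every $\eta>0$,
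\begin{equation}\label{ehr}
\norm{u}_2^2\le\eta\,\cE(u)+C_\eta\Big(\int|u|\,\omega\Big)^2,\qquad u\in\cH .
\end{equation}

The following substitute for Hopf's lemma needs no regularity of $D$. For the fractional Laplacian, compare \cite{K98}.

\begin{lemma}\label{hopf}
For $V\in L^\infty(D)$, a principal eigenfunction $\varphi$ of $-L-V$ satisfies $C^{-1}\omega\le\varphi\le C\omega$, after a change of sign if necessary.
\end{lemma}

\begin{proof}
By \eqref{cross}, $\cE(|\varphi|)<\cE(\varphi)$ if $\varphi$ changes sign, so we may assume $\varphi\geq0$. Since $|L\varphi|\le m\varphi$ for a constant $m$, the function $\varphi$ is bounded and $\varphi\le C\omega$. Let $w=\eta\omega-\varphi$ with $\eta>0$. Then \eqref{cross} gives
$$
\kappa\norm{w^+}_1\norm{w^-}_1\le\cE(w,w^+)\le\int(\eta+m\varphi)w^+\le\eta(1+m\norm{\omega}_\infty)\norm{w^+}_1 .
$$
As $\eta\to0$ we have $\norm{w^-}_1\to\norm{\varphi}_1>0$. Hence $w^+=0$ for small $\eta$.
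\end{proof}

Put $\beta=\frac12$ in the stable case and $\beta=1$ otherwise. In both cases $\beta+\frac d{2s}-1=\frac1{p_D-1}$.

\begin{lemma}\label{weight}
For $t>0$ and $1\le r\le\infty$ we have $\norm{T_tg}_r\le Ce^{-ct}\,t^{-\beta-\frac d{2s}(1-\frac1r)}\int|g|\,\omega$.
\end{lemma}

\begin{proof}
We have $\norm{T_{t/2}g}_1\le\int|g|\,T_{t/2}1$. By \eqref{ultra}, it is therefore enough to show that $T_t1\le Ct^{-\beta}\omega$. Markov's inequality gives $T_t1\le\omega/t$. This settles the case $\beta=1$, and also the stable case for $t$ bounded away from zero.

In the stable case, the mean exit time from a bounded $C^{1,1}$ open set is comparable to the $s$-th power of the distance to its boundary \cite{RS16}, \cite[Ch.~2]{FR24}. Let $\delta(x)=\operatorname{dist}(x,D^c)$, and let $R=t^{1/2s}$ be smaller than the exterior ball radius of $D$. We show that $T_t1(x)\le C\delta(x)^s/\sqrt t$. This is trivial if $\delta(x)\geq R$.

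If $\delta(x)<R$, take a ball $B_R(z)\subset D^c$ with $|x-z|=R+\delta(x)$, and let $A=\{R<|y-z|<3R\}$. The quoted estimate and scaling give $\mathbb E^x[\tau_A]\le CR^s\delta(x)^s$. Choose a smooth $\chi\geq0$ that vanishes on $B_{2R}(z)$, equals $1$ outside $B_{3R}(z)$, and satisfies $|L\chi|\le CR^{-2s}$. On the event $\{\tau_A\le t<\tau_D\}$ we have $\chi(X_{\tau_A})=1$. Thus, by Dynkin's formula,
$$
T_t1(x)\le\mathbb P^x(\tau_A>t)+\mathbb E^x[\chi(X_{\tau_A})]\le(t^{-1}+CR^{-2s})\,\mathbb E^x[\tau_A]\le C\delta(x)^s/\sqrt t .\qedhere
$$
\end{proof}

The two exponents enter through the next lemma.

\begin{lemma}\label{sup}
Let $g\in L^\infty(D)$, $u=Gg$ and $M=\norm{u^+}_\infty$. If $g\le\lambda M$ with $\lambda\geq1$, then
$$
M\le C\lambda^{\frac1{p_D-1}}\int g^+\omega\qquad\text{and}\qquad M\le C\lambda^{\frac1{p_S-1}}\norm{u^+}_{p_S+1},
$$
where $C$ depends only on $L$, $D$ and the exponents.
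\end{lemma}

\begin{proof}
Let $t=1/(2\lambda)$. Then $\int_0^tT_\sigma g\,d\sigma\le M/2$, and
$$
u-\int_0^tT_\sigma g\,d\sigma=\int_t^\infty T_\sigma g\,d\sigma=T_tu .
$$
By Lemma~\ref{weight} with $r=\infty$, the middle term is at most $Ct^{-1/(p_D-1)}\int g^+\omega$. By \eqref{ultra}, the last term is at most $Ct^{-d/(2s(p_S+1))}\norm{u^+}_{p_S+1}$. It remains to note that $\frac d{2s(p_S+1)}\le\frac1{p_S-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The argument has three steps.
\begin{enumerate}
\item We bound solutions from below and in $L^1$, and find a first solution as a local minimizer (Lemmas~\ref{apriori} and \ref{first}).
\item We truncate $f$ at a level $n$ and find a second critical point, whose energy is bounded independently of $n$ (Lemma~\ref{second}).
\item We show that for suitable $n$ the truncation is not active (Lemmas~\ref{energy} and \ref{level}). The same estimates give a solution at $\rho^*$.
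\end{enumerate}

Fix $\hat\rho>0$, and write $\ell=\rho\Phi_1+h$. Since $\lambda^*(-L-V_1)>0$, the form $\cE(u)-\int V_1u^2$ is coercive on $\cH$. Hence there is a bounded $\underline u\in\cH$ with
$$-L\underline u-V_1\underline u=-C_0-\hat\rho-\norm{h}_\infty .$$
Testing with $\underline u^+$ and using \eqref{cross} gives $\underline u\le0$. Put $b=\norm{\underline u}_\infty$.

\begin{lemma}\label{apriori}
Let $f$ satisfy (1) and \eqref{AP1}, and let $\rho\geq-\hat\rho$. Then every super-solution $u$ of \eqref{P} satisfies $u\geq\underline u$. If \eqref{AP2} also holds and $u$ is a solution, then $\rho+\norm{u}_1\le C$. The constant depends on $f$ only through $V_1$, $V_2$ and $C_0$.
\end{lemma}

\begin{proof}
Let $w=(\underline u-u)^+$. Where $w>0$ we have $u<0$. So \eqref{cross} and \eqref{AP1} give
$$\cE(w)\le\cE(\underline u-u,w)\le\int V_1w^2,$$
and therefore $w=0$.

Now let $u$ be a solution and $g=f(x,u)+\ell$. Since $u\geq-b$, we have $g-V_2u\geq\rho^+\Phi_1-C$. Let $\varphi>0$ be the principal eigenfunction of $-L-V_2$, with eigenvalue $-\mu<0$. Testing with $\varphi$ gives
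$$\int(g-V_2u)\varphi+\mu\int u\varphi=0 .$$
Both integrands are bounded below. Hence $\rho^+$, $\int|u|\varphi$ and $\int|g|\varphi$ are all bounded. By \eqref{mass} and Lemma~\ref{hopf}, $\int u=\int g\omega\le C$. Together with $u\geq-b$, this bounds $\norm{u}_1$.
\end{proof}

From now on $|\rho|\le\hat\rho$. For real $n\geq1$ define
$$
f_n(x,q)=\begin{cases}f(x,-b)+V_1(x)(q+b),&q\le-b,\\ f(x,q),&-b\le q\le n,\\ f(x,n)\,q/n,&q\geq n,\end{cases}
\qquad I_n(u)=\frac12\cE(u)-\int F_n(x,u)-\int\ell u ,
$$
where $F_n$ and $Q_n$ are formed from $f_n$ as $F$ and $Q$ were from $f$. The function $f_n$ is globally Lipschitz in $q$ and satisfies \eqref{AP1}. Thus $I_n\in C^1(\cH)$, and its critical points are bounded and lie above $\underline u$.

If $f$ satisfies \eqref{AP2}, then $f_n$ satisfies it with $V_2-\eta$ in place of $V_2$, for $n\geq C_0/\eta$. We fix $\eta>0$ with $\lambda^*(-L-V_2+\eta)<0$, rename $V_2-\eta$ as $V_2$, and consider only such $n$. Lemma~\ref{apriori} then gives
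\begin{equation}\label{L1}
u\geq-b,\qquad\norm{u}_1\le C\qquad\text{for all critical points $u$ of $I_n$.}
\end{equation}
Here and below, constants are independent of $n$ and of $\rho\in[-\hat\rho,\hat\rho]$, unless stated otherwise.

The proof of local minimality in the next lemma adapts an argument of \cite{AT96}.

\begin{lemma}\label{first}
Let $f$ satisfy (1) and \eqref{AP1}, and let $\bar u$ be a super-solution of $(P_{\bar\rho})$ for some $\bar\rho>\rho$. Then \eqref{P} has a solution $u_1$ with $\underline u\le u_1\le\bar u$. For every $n\geq\norm{\bar u}_\infty$, it is a local minimizer of $I_n$ in $\cH$, and $I_n(u_1)\le I_n(\underline u)$.
\end{lemma}

\begin{proof}
The closed convex set $\{u\in\cH:u\le\bar u\}$ contains $\underline u$, and on this set $I_n$ does not depend on $n\geq\norm{\bar u}_\infty$. For $q\le\norm{\bar u}_\infty$ we have $F_n(x,q)\le\frac12V_1q^2+C(1+|q|)$, with $C$ depending on $\bar u$. So $I_n$ is coercive on the set and has a minimizer $u_1$ there.

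For $u\in\cH$ put $w=(u-\bar u)^+$ and $v=u\wedge\bar u=\bar u-(u-\bar u)^-$. By \eqref{cross},
$$
\cE(v,w)\geq\cE(\bar u,w)\geq\int\big(f(x,\bar u)+\ell+(\bar\rho-\rho)\Phi_1\big)w .
$$
Let $m$ be the Lipschitz constant of $f_n$, and let $J=\int\Phi_1w$. Using \eqref{ehr} and Lemma~\ref{hopf}, we get
$$
I_n(u)-I_n(v)\geq\tfrac12\cE(w)-\tfrac m2\norm{w}_2^2+(\bar\rho-\rho)J\geq(\bar\rho-\rho)J-C_mJ^2 .
$$
Since $J\le\norm{u-u_1}_1$, the right-hand side is non-negative for $u$ near $u_1$. For such $u$ we have $I_n(u)\geq I_n(v)\geq I_n(u_1)$. Thus $u_1$ is a local minimizer and a critical point. As $-b\le\underline u\le u_1\le n$, it solves \eqref{P}.
\end{proof}

We use the mountain pass theorem in the form given by \cite{PS85,GP89}. Suppose that $I\in C^1(\cH)$ satisfies the Palais-Smale condition, $u_1$ is a local minimizer, and $I(e)<I(u_1)$. Then $I$ has a critical point different from $u_1$ at the level $\inf_\gamma\max_\gamma I$, where $\gamma$ runs over the paths from $u_1$ to $e$.

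\begin{lemma}\label{second}
Let (1) and (2) hold, and let $u_1$ be as in Lemma~\ref{first}. There is $c_0$ such that, for all large $n$, $I_n$ has a critical point $u\neq u_1$ with $I_n(u)\le c_0$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\mu$ be as in Lemma~\ref{apriori}. Fix $n$, and suppose $I_n'(v_j)\to0$. Testing with $v_j^-$ and using \eqref{AP1} and \eqref{cross} shows that $(v_j^-)$ is bounded in $\cH$. Next we test with $\varphi$. Since $f_n(x,q)\geq V_2q-C(1+q^-)$, this bounds $\mu\int v_j\varphi$ from above. Hence $\int|v_j|\omega$ is bounded. Finally, testing with $v_j$ gives
$$\cE(v_j)\le C_n(1+\norm{v_j}_2^2)+o(1)\cE(v_j)^{1/2}.$$
By \eqref{ehr}, $(v_j)$ is bounded in $\cH$. The compact embedding and the Lipschitz property of $f_n$ now give the Palais-Smale condition.

For $q\geq-b$ we have $F_n(x,q)\geq\frac12V_2q^2-C(1+|q|)$. Therefore
$$I_n(u_1+t\varphi)\le-\tfrac\mu2t^2\norm{\varphi}_2^2+C(1+t),\qquad t\geq0,$$
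with $C$ depending on $u_1$ but not on $n$. Choose $e=u_1+T\varphi$, with $T$ independent of $n$, such that $I_n(e)<I_n(u_1)$. The mountain pass level is at most the maximum of $I_n$ on the segment $[u_1,e]$, which is bounded independently of $n$.
\end{proof}

\begin{lemma}\label{energy}
Let (1), (2), and either (3b) or (3c) hold. For every $c_0$ there is $C$ such that each critical point $u$ of $I_n$ with $I_n(u)\le c_0$ satisfies
$$\norm{u^+}_{p_S+1}\le C\max\{1,\norm{u^+}_\infty/n\}.$$
\end{lemma}

\begin{proof}
For $q\geq0$ we have $Q_n(x,q)=Q(x,q\wedge n)$, and $Q_n$ is bounded for $-b\le q\le0$. Also,
\begin{equation}\label{Qid}
2I_n(v)=\int Q_n(x,v)-\int\ell v\qquad\text{whenever }\ \langle I_n'(v),v\rangle=0 .
\end{equation}
Put $w=u^+\wedge n$. By \eqref{Qid} and \eqref{L1}, $\int Q(x,w)\le C$.

Assume (3b). Then $\int wf^+(x,w)\le C$. Where $u>n$ we have $uf_n(x,u)=(u/n)^2wf(x,w)$. Therefore
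$$
\cE(u^+)\le\cE(u,u^+)=\int(f_n(x,u)+\ell)u^+\le C\max\{1,\norm{u^+}_\infty/n\}^2,
$$
and the Sobolev inequality gives the claim.

Assume (3c). Following \cite{J99}, let $t_0$ maximize $I_n(tu)$ over $t\in[0,1]$. Then $v=t_0u$ satisfies $\langle I_n'(v),v\rangle=0$, also when $t_0$ is an endpoint. By (3c) and \eqref{L1},
$$\int Q_n(x,v)\le\theta\int Q(x,w)+C\le C.$$
So \eqref{Qid} gives $I_n(tu)\le C_1$ for all $t\in[0,1]$.

For each $\eta>0$ we have $f\le\eta q^{p_S}+C_\eta q$ on $q\geq0$, and $f_n$ inherits this bound. After changing $\eta$ and $C_\eta$, it follows that $F_n(x,q)\le\eta|q|^{p_S+1}+C_\eta|q|$ for $q\geq-b$. Let $R^2=2C_1+4$, and suppose $\cE(u)\geq R^2$. Taking $t=R\,\cE(u)^{-1/2}$ and using \eqref{L1}, we obtain
$$
C_1\geq I_n(tu)\geq C_1+2-C\eta R^{p_S+1}-C_\eta'R\,\cE(u)^{-1/2}.
$$
Choose $\eta$ with $C\eta R^{p_S+1}\le1$. Then $\cE(u)\le(C_\eta'R)^2$, and the claim follows.
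\end{proof}

\begin{lemma}\label{level}
Let Assumption [AP] hold, and let $R>0$. There are arbitrarily large $n$ with the following property. Suppose that $g$ is bounded, $u=Gg$, $M=\norm{u^+}_\infty$, and
$$
\norm{u}_1\le R,\qquad-R(1+|u|)\le g\le R+\Lambda(n)\max\{1,M/n\}.
$$
In cases (3b) and (3c), suppose also that $\norm{u^+}_{p_S+1}\le R\max\{1,M/n\}$. Then $M<n$.
\end{lemma}

\begin{proof}
Suppose that $M\geq n\geq R$. Then $g\le\lambda M$ with $\lambda=1+\Lambda(n)/n$.

In case (3a), \eqref{mass} gives $\int g^+\omega=\int u+\int g^-\omega\le C$. The first inequality of Lemma~\ref{sup} then yields $n\le M\le C\lambda^{1/(p_D-1)}$. In the other cases, the second inequality yields $M\le C\lambda^{1/(p_S-1)}M/n$.

Thus $n^p\le C(n+\Lambda(n))$, where $p=p_D$ or $p=p_S$, respectively. By hypothesis, this fails along a sequence $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
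We first construct a super-solution as in \cite{KW75}. Let $m=\Lambda(1)+\norm{h}_\infty$ and $\bar u=mG\Ind_{\{\Phi_1<\eta\}}$. The measure of $D\cap\{\Phi_1<\eta\}$ tends to zero with $\eta$, and $G$ maps $L^r$ into $L^\infty$ for large finite $r$. Hence $0\le\bar u\le1$ for small $\eta$. Then $\bar u$ is a super-solution for $\rho=-m/\eta$.

By Lemma~\ref{first}, the set of $\rho$ for which \eqref{P} is solvable is not empty. By Lemma~\ref{apriori}, it is bounded above. Let $\rho^*$ be its supremum. There is no solution for $\rho>\rho^*$.

Let $\rho<\rho^*$, and take $\hat\rho>|\rho|+|\rho^*|+1$. Choose a solution $\bar u$ for some $\bar\rho>\rho$. Lemma~\ref{first} gives a solution $u_1$ of \eqref{P}. For all large $n$, Lemma~\ref{second} gives a critical point $u\neq u_1$ of $I_n$ with $I_n(u)\le c_0$. By \eqref{L1}, (2) and Lemma~\ref{energy}, the functions $u$ and $g=f_n(x,u)+\ell$ satisfy the hypotheses of Lemma~\ref{level}, with $R$ independent of $n$. For a suitable $n$ we therefore have $-b\le u<n$, and $u$ is a second solution of \eqref{P}.

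It remains to treat $\rho=\rho^*$. Let $\rho_j$ increase strictly to $\rho^*$, with $|\rho_j|\le\hat\rho$, and let $w_j$ be a solution of $(P_{\rho_j})$ given by Lemma~\ref{first}. Its energy is at most that of $\underline u$, and so is bounded above independently of $j$. Apply \eqref{L1} and Lemma~\ref{energy} at a truncation level above $\norm{w_j}_\infty$. This shows that $\norm{w_j}_1\le C$, and in cases (3b) and (3c) also that $\norm{w_j^+}_{p_S+1}\le C$.

For $n\geq1$, put $\hat f=f\wedge\Lambda(n)$ for $q\geq0$ and $\hat f=f$ for $q\le0$. This function satisfies (1) and \eqref{AP1}, coincides with $f$ for $q\le n$, and obeys $\hat f\le f$. Thus $w_{j+1}$ is a super-solution of the problem with $\hat f$ and $\rho_{j+1}$. Lemma~\ref{first} gives a solution $v_j$ of the problem with $\hat f$ and $\rho_j$, such that $-b\le v_j\le w_{j+1}$.

The function $v_j$ inherits the integral bounds of $w_{j+1}$. Hence it satisfies the hypotheses of Lemma~\ref{level}, with $R$ independent of $n$ and $j$. Fix $n$ as in that lemma. Then $-b\le v_j<n$ for all $j$, so $v_j$ solves $(P_{\rho_j})$ and $(v_j)$ is bounded in $\cH$. A subsequence converges weakly in $\cH$ and strongly in $L^2(D)$ to a solution of $(P_{\rho^*})$.
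\end{proof}

\subsection{Proof of Theorem \ref{T2}}

In this subsection $L=-(-\Delta)^s$, $D=B_1(0)$ and $h=0$. All equations will have H\"older continuous right-hand sides, so their solutions are classical by Remark~\ref{R1}. We use the pointwise maximum principle: if $w$ is integrable, upper semicontinuous, non-positive outside $D$, and $Lw\geq0$ on $\{w>0\}$, then $w\le0$. Indeed, $Lw<0$ at a positive maximum.

Fix $z\in\partial D$, and define
$$
U(x)=\frac{(1-|x|^2)^s}{|x-z|^d}+\frac{\Phi_1(x)}{\lambda_1}\quad\text{in }D,\qquad U=0\quad\text{in }D^c .
$$
The first term is a multiple of the Martin kernel of the ball, which is annihilated by $L$ in $D$ \cite{AJS}. Thus $-LU=\Phi_1$ pointwise in $D$. The function $U$ is lower semicontinuous, and $U\le C|x-z|^{s-d}$. Since $p<\frac d{d-s}$, we have $U\in L^p(D)$. For the same reason, Lemma~\ref{weight} can be integrated in $t$ when $r=p$. This gives a constant $C_*$ such that
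\begin{equation}\label{Gp}
\norm{Gg}_p\le C_*\min\Big\{\int|g|\,\omega,\ \norm{g}_1\Big\}.
\end{equation}
We set
$$
R_0=\norm{U}_p+1,\qquad N=|D|^{1-1/p}R_0+\kappa^{-1},\qquad R=\max\{R_0,C_*N\},
$$
and fix $\eps\in(0,1)$ with $\eps C_*R_0^p\le1$ and $\eps pC_*R^{p-1}<1$.

For $k\geq1$, let $r_k=2^{-k}$, $x_k=(1-r_k)z$ and $B^k=B_{r_k/4}(x_k)$. The balls $B^k$ are disjoint, their closures lie in $D$, and
\begin{equation}\label{Uk}
c_1r_k^{s-d}\le U\le Cr_k^{s-d}\quad\text{on }B^k .
\end{equation}
Choose a non-zero $\chi\in C_c^\infty(B_{1/4}(0))$ with $\chi\geq0$. For $t\geq0$ put
$$
W_k(x)=r_k^{-2s}\chi\Big(\frac{x-x_k}{r_k}\Big),\qquad W^t=\sum_{k\geq1}\min\{1,(t-k)^+\}\,W_k,\qquad\sigma_t=\frac t{1+t}.
$$
We consider non-negative solutions of the auxiliary problem
\begin{equation}\label{aux}
-Lv=W^t(U-v)^++\eps v^p+\sigma_t\Phi_1\ \text{ in }D,\qquad v=0\ \text{ in }D^c .
\end{equation}

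\begin{lemma}\label{curve}
Problem \eqref{aux} has solutions $u_t\geq0$, $t\geq0$, with $u_0=0$ and $\norm{u_t}_p\le R_0$, and with the following properties.
\begin{enumerate}
\item[(i)] Every classical sub-solution $v\geq0$ of \eqref{aux} with $\norm{v}_p\le R$ satisfies $v\le u_t$.
\item[(ii)] The map $t\mapsto u_t$ is locally bounded in $C^s(\Rd)$ and continuous in $L^\infty$. For $t<t'$,
$$u_{t'}-u_t\geq\frac{\sigma_{t'}-\sigma_t}{\lambda_1+\norm{W^t}_\infty}\,\Phi_1 .$$
\item[(iii)] There is $c>0$ such that $u_k\geq cr_k^{s-d}$ on $B^k$ for all integers $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_0=0$, and let $v_{i+1}\in\cH$ solve
$$-Lv_{i+1}=W^t(U-v_{i+1})^++\eps v_i^p+\sigma_t\Phi_1 .$$
Each $v_{i+1}$ minimizes a coercive convex functional. It is non-negative and bounded, because $W^tU$ is bounded. The maximum principle gives $v_i\le v_{i+1}$. It also gives $v_{i+1}\le U+\eps G(v_i^p)$: where this inequality fails, the term containing $W^t$ vanishes, and $\sigma_t<1$. By \eqref{Gp} and induction, $\norm{v_i}_p\le R_0$ for all $i$.

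Suppose that $M=\norm{v_{i+1}}_\infty\geq1$. Then Lemma~\ref{sup} and \eqref{mass} give
$$M\le C(C_t+M^{p-1})^{1/(p_D-1)},$$
where $C_t$ is locally bounded in $t$. Since $p<p_D$, the $v_i$ are bounded, locally uniformly in $t$. Their limit $u_t$ solves \eqref{aux} and is locally bounded in $C^s(\Rd)$. Clearly $u_0=0$.

To prove (i), put $w=(v-u_t)^+$ and $g=\eps(v^p-u_t^p)^+\le\eps pv^{p-1}w$. The maximum principle applied to $v-u_t-Gg$ gives $w\le Gg$. By \eqref{Gp} and H\"older's inequality,
$$\norm{w}_p\le\eps pC_*R^{p-1}\norm{w}_p,$$
so $w=0$.

The same argument shows that $u_t$ is the only non-negative solution of \eqref{aux} with $L^p$ norm at most $R$. Continuity in $t$ then follows from the Arzel\`a-Ascoli theorem. For $t<t'$, part (i) shows that $w=u_{t'}-u_t\geq0$. Subtracting the equations gives
$$-Lw+\norm{W^t}_\infty w\geq(\sigma_{t'}-\sigma_t)\Phi_1 .$$
Comparison with a multiple of $\Phi_1$ completes the proof of (ii).

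For (iii), let $\zeta\in\cH$ solve $-L\zeta+\chi\zeta=\chi$. It is continuous, non-negative and not identically zero. At a zero of $\zeta$ in $D$ we would have $0<L\zeta=-\chi$, so $\zeta>0$ in $D$. The function $\zeta_k(x)=c_1r_k^{s-d}\zeta((x-x_k)/r_k)$ vanishes outside $B_{r_k}(x_k)\subset D$. In that ball, by \eqref{Uk},
$$
-L\zeta_k+W_k\zeta_k=c_1r_k^{s-d}W_k\le W_kU\le-Lu_{k+1}+W_ku_{k+1}.
$$
Hence $u_{k+1}\geq\zeta_k$. The map $x\mapsto(x-x_k)/r_k$ sends $B^{k+1}$ onto $B_{1/8}(z/2)$, where $\zeta$ has a positive lower bound. This proves (iii) for $k\geq2$. The case $k=1$ follows from (ii).
\end{proof}

We now choose $f$ so that all the $u_t$ become solutions. For $x\in B^k$ define
$$
\vartheta_k(x,q)=\begin{cases}0,&q\le u_k(x),\\ t-k,&q=u_t(x)\text{ with }k\le t\le k+1,\\ 1,&q\geq u_{k+1}(x).\end{cases}
$$
By Lemma~\ref{curve}(ii), $\vartheta_k$ is well defined, and it is non-decreasing and Lipschitz in $q$, uniformly on $B^k$. The $C^s$ bound on $u_t$ gives $\vartheta_k(x,q)\le\vartheta_k(y,q+C_k|x-y|^s)$, so $\vartheta_k$ is also H\"older continuous in $x$. Put
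\begin{equation}\label{f}
f(x,q)=\eps(q^+)^p+\sum_{k\geq1}W_k(x)\,(U(x)-q)^+\,\vartheta_k(x,q).
\end{equation}

By Lemma~\ref{curve}(iii), the $k$-th term vanishes unless $q\geq cr_k^{s-d}$. Hence only finitely many terms are present when $q$ is bounded, and $f$ has the required regularity. Where the $k$-th term is non-zero, \eqref{Uk} bounds it by
$$Cr_k^{-d-s}=C(r_k^{s-d})^{p_D}\le C'q^{p_D}.$$
Since the $B^k$ are disjoint, \eqref{two} follows. Condition (2) holds with $V_1=0$ and $V_2=\lambda_1+1$. Finally, $\vartheta_k(x,u_t(x))=\min\{1,(t-k)^+\}$, so
\begin{equation}\label{exact}
u_t\ \text{ solves }(P_{\sigma_t})\ \text{ for every }t\geq0 .
\end{equation}

The next lemma is the tool for a non-local version of Serrin's sweeping method.

\begin{lemma}\label{touch}
Let $v$ and $v'$ solve $(P_\rho)$ and $(P_{\rho'})$, respectively, and suppose that $\min(v-v')=-\eta<0$. Let $m$ be a Lipschitz constant of $f$ in $q$, on an interval containing the ranges of $v$ and $v'$. Then
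$$\kappa\int(v-v')\le m\eta+(\rho'-\rho)^+ .$$
\end{lemma}

\begin{proof}
The function $w=v-v'$ attains its minimum at some $x_0\in D$. By \eqref{L},
$$
\kappa\int(w+\eta)\le Lw(x_0)=f(x_0,v'(x_0))-f(x_0,v(x_0))+(\rho'-\rho)\Phi_1(x_0)\le m\eta+(\rho'-\rho)^+ .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) The map $t\mapsto\sigma_t$ is a bijection from $[0,\infty)$ onto $[0,1)$. In view of \eqref{exact}, it suffices to show that every solution $u$ of \eqref{P} with $\rho\geq0$ is one of the $u_t$. The equation then forces $\rho=\sigma_t$.

Since $f\geq0$, we have $u\geq0=u_0$. The function $u$ is bounded, while $\norm{u_t}_\infty\to\infty$ by Lemma~\ref{curve}(ii)--(iii). Thus
$$t_1=\max\{t\geq0:u_t\le u\}$$
exists. For $t>t_1$, the function $u-u_t$ has a negative minimum, which tends to zero as $t\downarrow t_1$. Lemma~\ref{touch} gives, in the limit,
\begin{equation}\label{up}
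\kappa\int(u-u_{t_1})\le(\sigma_{t_1}-\rho)^+ .
\end{equation}
If $\rho\geq\sigma_{t_1}$, then $u=u_{t_1}$ and we are done.

Suppose instead that $\rho<\sigma_{t_1}$, so that $t_1>0$. By \eqref{up}, $\norm{u}_1\le N$. Since $-Lu\geq0$, it follows from \eqref{mass} and \eqref{Gp} that $\norm{u}_p\le C_*N\le R$. As $u$ is bounded, only finitely many terms of \eqref{f} are non-zero at $q=u(x)$. Hence $u$ is a sub-solution of \eqref{aux} for all large $t$, and Lemma~\ref{curve}(i) gives $u\le u_t$ for such $t$. Therefore
$$t_2=\min\{t\geq0:u\le u_t\}$$
exists, and $t_2\geq t_1>0$ because the family is strictly increasing. Apply Lemma~\ref{touch} to $u_t-u$, and let $t\uparrow t_2$. We obtain
$$\kappa\int(u_{t_2}-u)\le(\rho-\sigma_{t_2})^+=0.$$
So $u=u_{t_2}$, and $\rho=\sigma_{t_2}\geq\sigma_{t_1}>\rho$. This contradiction proves (a).

(b) For small $\eta>0$, the function $\eta\Phi_1$ is a super-solution for $\rho=\lambda_1\eta/2$. By Lemma~\ref{first}, \eqref{P} is solvable for some $\rho>0$. A non-zero solution for $\rho=0$ would be a positive bounded solution of $(-\Delta)^su=u^{p_S}$ in the ball, vanishing outside it. By the Pohozaev identity, no such solution exists in a star-shaped $C^{1,1}$ domain \cite[Cor.~1.3]{RS14}.
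\end{proof}

\end{document}
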